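\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcan}{\mathcal{F}^{\rm can}}
\newcommand{\Fsim}{\mathcal{F}^{\rm sim}}
\newcommand{\Ekin}{E_{\rm kin}}
\newcommand{\dpp}{\,\frac{dp}{(2\pi)^2}}

\title[A short proof for the 2D Bogoliubov functional]{A short proof of the ground state energy expansion for the two-dimensional Bogoliubov functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dilute ground state energy asymptotics of the two-dimensional Bogoliubov functional, a theorem of Fournais, Napi\'orkowski, Reuvers and Solovej. Both bounds follow from one exact identity. The proof also gives an error estimate and a closed formula for the constant.
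\end{abstract}

\maketitle

\section{Introduction}

A basic question about a dilute Bose gas is how its ground state energy density depends on the density $\rho$ and on the scattering length $a$ of the interaction.

In three dimensions the answer to second order is the formula of Lee, Huang and Yang \cite{LHY}. Its leading term was established by Dyson \cite{Dyson} (upper bound) and by Lieb and Yngvason \cite{LY98} (lower bound). The second term is due to Yau and Yin \cite{YY} (upper bound) and to Fournais and Solovej \cite{FS} (lower bound).

In two dimensions the small parameter is $b=|\ln(\rho a^2)|^{-1}$, and the energy density is
\begin{equation}\label{eq:manybody}
4\pi\rho^2b+4\pi\rho^2b^2\ln b+2\pi(1+4\Gamma+2\ln\pi)\rho^2b^2+o(\rho^2b^2),
\end{equation}
where $\Gamma$ is the Euler--Mascheroni constant. The first term was predicted by Schick \cite{Schick} and proved by Lieb and Yngvason \cite{LY01}. The full formula (see \cite{MC} for a physics derivation) was proved by Fournais, Girardot, Junge, Morin and Olivieri \cite{FGJMO}. An upper bound at positive temperature has recently been obtained by Haberberger and Junge \cite{HJ}.

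Restricting the variational principle to quasi-free states with a condensate leads to an effective theory, the Bogoliubov functional. It goes back to Critchley and Solomon \cite{CS} and was studied by Napi\'orkowski, Reuvers and Solovej \cite{NRS1,NRS2,NRS3}. For this functional, and for potentials with $\int V=\nu b$, Fournais, Napi\'orkowski, Reuvers and Solovej \cite{FNRS} obtained an expansion of the form \eqref{eq:manybody} in which the third coefficient depends on $\nu$.

The purpose of this paper is to give a short and self-contained proof of their theorem. The model and the result are stated in Section \ref{sec:model}, and earlier work is discussed in Section \ref{sec:known}. In Section \ref{sec:simplified} we derive an exact identity for the functional and minimize its main part. The theorem is deduced in Section \ref{sec:proof}. Appendix \ref{app:range} comments on the hypotheses and is not needed for the proof.

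\section{The model and main result}\label{sec:model}

Let $V\geq0$ be a radial, smooth, compactly supported function on $\R^2$ that does not vanish identically. Our conventions are
\[
\widehat V(p)=\int e^{-ipx}V(x)\,dx,\qquad \check\gamma(x)=\int e^{ipx}\gamma(p)\dpp .
\]
A triple $(\gamma,\alpha,\rho_0)$, consisting of two real functions on $\R^2$ and a number, is called \emph{admissible} at density $\rho$ if
\[
\gamma\in L^1((1+p^2)dp),\qquad \gamma\geq0,\qquad \alpha^2\leq\gamma(1+\gamma),\qquad \rho_0=\rho-\rho_\gamma\geq 0,
\]
where $\rho_\gamma=(2\pi)^{-2}\int\gamma$. Here $\gamma$ is the momentum distribution, $\alpha$ the pairing function and $\rho_0$ the condensate density. The \emph{canonical Bogoliubov functional} at zero temperature is
\begin{equation}\label{eq:functional}
\begin{aligned}
\Fcan(\gamma,\alpha,\rho_0)={}&\int p^2\gamma(p)\dpp+\frac12\widehat V(0)\rho^2+\rho_0\int\widehat V(p)\big(\gamma(p)+\alpha(p)\big)\dpp\\
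&+\frac12\iint\widehat V(p-q)\big(\alpha(p)\alpha(q)+\gamma(p)\gamma(q)\big)\frac{dp\,dq}{(2\pi)^4},
\end{aligned}
\end{equation}
and $F^{\rm can}(0,\rho)$ denotes its infimum over admissible triples.

The scattering length is defined as follows \cite[Appendix C]{LSSY}. The equation $-\Delta w_0+\frac12Vw_0=0$ has a smooth, positive, radial solution on $\R^2$ that equals $\ln(|x|/a)$ for large $|x|$, and this determines $w_0$ and $a>0$. For $\rho a^2<1$ we put
\begin{equation}\label{eq:eta}
b=\frac1{|\ln(\rho a^2)|},\qquad w=2bw_0,\qquad \eta=\frac{\rho}{b}\int|x|^2V(x)\big(1+w(x)\big)\,dx .
\end{equation}
The number $\eta$ compares the squared range of $V$ with the squared distance between particles.

\begin{theorem}\label{thm:main}
For every $\nu_0>0$ there are constants $b_0,C>0$ with the following property. Assume that $\rho a^2<1$, $b\leq b_0$, $\eta\leq1$ and $\widehat V(0)=\nu b$ with $\nu\leq\nu_0$. Then $\nu>8\pi$ and
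\begin{equation}\label{eq:main}
\Big|F^{\rm can}(0,\rho)-4\pi\rho^2b-4\pi\rho^2b^2\ln b-\Big(\inf_{d\geq0}C_\nu(d)\Big)\rho^2b^2\Big|\leq C\rho^2b^2\big(\eta+b\ln^2b\big),
\end{equation}
where
\begin{equation}\label{eq:Cnu}
\begin{aligned}
C_\nu(d)={}&\Big(1-\frac{\sqrt{d(d+16\pi)}-d}{8\pi}\Big)(2\nu-16\pi-d)+\frac{d^2}{16\pi}+2\pi+d-4\pi(\ln8-2\Gamma)\\
&-\Big(\frac{d}{16\pi}+\frac12\Big)\sqrt{d(d+16\pi)}+4\pi\ln\Big(d+\sqrt{d(d+16\pi)}+8\pi\Big).
\end{aligned}
\end{equation}
The infimum is attained at $d=2\nu-16\pi$ and equals
\begin{equation}\label{eq:cnu}
c_\nu:=4\pi\Big(\ln\pi+2\Gamma+\theta+\frac12e^{-2\theta}\Big),\qquad\text{where}\quad \cosh\theta=\frac{\nu}{4\pi}-1,\quad\theta>0 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:hyp}
Theorem \ref{thm:main} contains \cite[Theorem 1]{FNRS}, which is \eqref{eq:main} with the error $o(\rho^2b^2)$. In that paper the range of $V$ is controlled by the assumption
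\begin{equation}\label{eq:Vexp}
\widehat V(p)=\widehat V(0)+C_1a^2p^2+o(a^2p^2),\qquad \widehat{Vw}(p)=\widehat{Vw}(0)+C_2a^2p^2+o(a^2p^2),
\end{equation}
which is made in its Section 3.3 and used in its proof. For the radial functions $U=V$ and $U=Vw$ we have $\widehat U(p)=\widehat U(0)-\frac14p^2\int|x|^2U+o(p^2)$. Hence \eqref{eq:Vexp} gives
\[
\eta=4(|C_1|+|C_2|)\,b^{-1}e^{-1/b},
\]
and the right side of \eqref{eq:main} is $o(\rho^2b^2)$ even if $C_1$ and $C_2$ are as large as $o(be^{1/b})$. It is also enough that $V$ be supported in a disc of radius $R$ with $\rho R^2\to0$. The assumption $\widehat V\geq0$ of \cite{FNRS} is not needed.
\end{remark}

\begin{remark}
The constant $c_\nu$ is strictly increasing in $\nu$. As $\nu\to8\pi$ it tends to the coefficient $2\pi(1+4\Gamma+2\ln\pi)$ in \eqref{eq:manybody}.
\end{remark}

\section{Known results about the functional}\label{sec:known}

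\subsection{General properties.}
Existence of minimizers and the phase diagram are the subject of \cite{NRS1}, and a direct existence proof at zero temperature is given in \cite{Old}. The high density limit is treated in \cite{MP}. None of these results is used below.

\subsection{The dilute limit.}
In three dimensions, quasi-free trial states were optimized by Erd\H{o}s, Schlein and Yau \cite{ESY}, and the functional was analyzed in \cite{NRS2}. The proof in \cite{FNRS}, the only earlier proof of the two-dimensional expansion that we know, adapts the method of \cite{NRS2}. It starts from a minimizer and derives a priori bounds by comparison with the ideal gas. It then computes the distributional Fourier transform of $w$, splits the resulting integrals at a momentum cut-off, and optimizes over a Lagrange multiplier.

The many-body result \eqref{eq:manybody} does not give the theorem, since the constants differ for $\nu>8\pi$. The quasi-free upper bound in \cite{FGJMO} has an error that is of order $\rho^2b^2$ for fixed $\nu>8\pi$, so it does not determine $c_\nu$ either.

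\section{The simplified functional}\label{sec:simplified}

\subsection{Outline of proof.}
As in \cite{NRS2,FNRS}, we complete a square around the scattering solution and obtain a functional that is linear in $(\gamma,\alpha)$. Our square $Q$ is the term $E_1$ of \cite{FNRS}, and it has a many-body counterpart in \cite{FS}. The linear functional is minimized pointwise in $p$, which is Bogoliubov's classical computation \cite{Bog}.

Two choices make the rest short. First, the coefficient of $\gamma$ is taken to be exactly $p^2+\kappa$ with $\kappa=(2\nu-8\pi)b\rho_0$. The density constraint then leaves only a positive multiple of $\rho_\gamma^2$. Consequently the lower bound needs no estimate of the depletion, and there is no multiplier to optimize. Second, the logarithm in $w$ is handled in position space, where it is compared with the Green function of $-\Delta+\kappa$. This comparison is familiar from two-dimensional point interactions \cite[Chapter I.5]{AGHH}. Here it yields a single estimate that gives both the term $b^2\ln b$ and the bound on $Q$, with no cut-off.

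From now on the hypotheses of Theorem \ref{thm:main} are in force, with $b_0\leq 1/3$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\nu_0$. We may assume that
\[
\rho=1 .
\]
Indeed, replacing $V$ by $\rho^{-1}V(\cdot/\sqrt\rho)$ and $(\gamma,\alpha,\rho_0)$ by $(\gamma(\sqrt\rho\,\cdot),\alpha(\sqrt\rho\,\cdot),\rho_0/\rho)$ makes the density equal to one, divides $\Fcan$ by $\rho^2$, and leaves $b,\nu,\eta$ unchanged.

\subsection{The scattering solution.}
Let $g=Vw$. This is a non-negative, radial, smooth function of compact support, and $\int|x|^2(V+g)=b\eta$.

\begin{lemma}\label{lem:scattering}
We have $\nu>8\pi$ and
\begin{equation}\label{eq:potential}
\int g=8\pi b,\qquad w(x)=1+\frac1{4\pi}\int\ln|x-y|\,g(y)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ satisfies $\Delta w=g/2$ and equals $1+2b\ln|x|$ for large $|x|$. The divergence theorem gives $\int g=8\pi b$. The right side of the second formula also has Laplacian $g/2$, and by Newton's theorem it equals $1+2b\ln|x|$ for large $|x|$. The difference of the two sides is thus harmonic with compact support, so it vanishes.

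Suppose that $\nu\leq8\pi$. By \eqref{eq:potential}, the inequality $\ln r\leq r-1$ and radial symmetry,
\[
(8\pi-\nu)b=\int V(w-1)\leq\frac1{8\pi}\iint V(x)g(y)\big(|x|^2+|y|^2-1\big)\,dx\,dy\leq b^2(\eta-\nu).
\]
This says that $8\pi\leq(1-b)\nu+b\eta$, which is impossible for $\nu\leq8\pi$, $\eta\leq1$ and $0<b<1$.
\end{proof}

In particular $\theta$ and $c_\nu$ in \eqref{eq:cnu} are well defined and bounded in terms of $\nu_0$. For $s\in[0,1]$, which will be the condensate density, we set
\[
m=8\pi bs,\qquad \kappa=m\cosh\theta=(2\nu-8\pi)bs,\qquad t(p)=p^2+\kappa,\qquad \lambda(p)=s\,\widehat g(p).
\]
Then $\lambda$ is a real, even Schwartz function, and $|\lambda|\leq m<\kappa$ for $s>0$.

For $s>0$ let $Y$ be the Green function of $-\Delta+\kappa$, so that $\widehat Y=1/t$ and $Y(x)=\frac1{2\pi}K_0(\sqrt\kappa|x|)$. The Bessel function $K_0$ is bounded on $[1,\infty)$ and satisfies $K_0(r)=-\ln(r/2)-\Gamma+O(r^2|\ln r|)$ as $r\to0$ \cite[\S\S10.25, 10.31]{DLMF}. Hence
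\begin{equation}\label{eq:K0}
|K_0(r)+\ln(r/2)+\Gamma|\leq Cr\qquad\text{for all }r>0 .
\end{equation}

\begin{lemma}\label{lem:h}
For $0<s\leq1$ the function $h:=1-w-\frac12Y*g$ satisfies
\[
h(x)=b\Big(\ln\frac\kappa4+2\Gamma\Big)+O\Big(b^{3/2}\big(|x|+\sqrt\eta\big)\Big),\qquad x\in\R^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:potential},
\[
h(x)=-\frac1{4\pi}\int\Big[\ln|x-y|+K_0\big(\sqrt\kappa|x-y|\big)\Big]g(y)\,dy .
\]
By \eqref{eq:K0} the bracket equals $-\frac12\ln(\kappa/4)-\Gamma+O(\sqrt b\,(|x|+|y|))$. It remains to use $\int g=8\pi b$ and the Cauchy--Schwarz bound
\begin{equation}\label{eq:moment}
\int|y|\,g(y)\,dy\leq b\sqrt{8\pi\eta}. \qedhere
\end{equation}
\end{proof}

\subsection{An exact identity.}
For an admissible triple $(\gamma,\alpha,s)$ we define
\begin{gather*}
\Fsim_s(\gamma,\alpha)=\frac{s^2}{2}\int g(1-w)\,dx+\int(t\gamma+\lambda\alpha)\dpp,\\
Q=\frac12\int V\,|s+\check\alpha-sw|^2\,dx,\qquad D=\frac12\int V\big(1-|s+\check\gamma|^2\big)\,dx .
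\end{gather*}
Since $|\alpha|\leq\gamma+\sqrt\gamma$, we have $\alpha\in L^1+L^2$, and all these integrals converge.

\begin{lemma}\label{lem:identity}
Every admissible triple $(\gamma,\alpha,s)$ satisfies
\begin{equation}\label{eq:identity}
\Fcan(\gamma,\alpha,s)=4\pi b+\Fsim_s(\gamma,\alpha)+(\nu-4\pi)b\rho_\gamma^2+Q-D
\end{equation}
and
\begin{equation}\label{eq:D}
0\leq D\leq b\eta\,\Fcan(\gamma,\alpha,s).
\end{equation}
\end{lemma}

\begin{proof}
For real $\phi\in L^1+L^2$ we have
\[
s\int\widehat V\phi\dpp+\frac12\iint\widehat V(p-q)\phi(p)\phi(q)\frac{dp\,dq}{(2\pi)^4}=\frac12\int V|s+\check\phi|^2\,dx-\frac12\nu bs^2 .
\]
This is Fubini's theorem for $\phi\in L^1$, and both sides are continuous on $L^1+L^2$ (compare \cite{MP}). Taking $\phi=\alpha$ and $\phi=\gamma$, and writing $\Ekin=(2\pi)^{-2}\int p^2\gamma$, we get
\begin{equation}\label{eq:position}
\Fcan+D=\Ekin+\nu b(1-s^2)+\frac12\int V|s+\check\alpha|^2\,dx .
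\end{equation}
Expanding the square in $Q$ and using $\int g=8\pi b$ gives
\[
\frac12\int V|s+\check\alpha|^2\,dx=Q+4\pi bs^2+\frac{s^2}2\int g(1-w)\,dx+\int\lambda\alpha\dpp .
\]
Since $1-s^2=2s\rho_\gamma+\rho_\gamma^2$, we also have
\[
\nu b(1-s^2)+4\pi bs^2=4\pi b+\kappa\rho_\gamma+(\nu-4\pi)b\rho_\gamma^2 .
\]
Inserting the last two formulas into \eqref{eq:position} proves \eqref{eq:identity}.

The number $z=s+\check\gamma(x)$ has modulus at most $s+\rho_\gamma=1$, so
\[
0\leq1-|z|^2\leq2(1-\operatorname{Re}z)=2\int(1-\cos px)\gamma(p)\dpp\leq|x|^2\Ekin .
\]
Together with \eqref{eq:position} this gives $0\leq D\leq\frac12b\eta\Ekin\leq\frac12b\eta(\Fcan+D)$. As $b\eta\leq1$, \eqref{eq:D} follows.
\end{proof}

\subsection{Minimizing the simplified functional.}
For $0<s\leq1$ let
\[
\omega=\sqrt{t^2-\lambda^2},\qquad\omega_0=\sqrt{t^2-m^2},\qquad\gamma_s=\frac{t}{2\omega}-\frac12,\qquad\alpha_s=-\frac{\lambda}{2\omega}.
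\]
Then $0<\omega_0\leq\omega\leq t$ and $\alpha_s^2=\gamma_s(1+\gamma_s)$. The function $\gamma_s=\lambda^2/(2\omega(t+\omega))$ is non-negative and decays rapidly. We also set
\[
f(s)=s^2b^2\big(4\pi\ln(bs)+c_\nu\big),\qquad f(0)=0 .
\]

\begin{lemma}\label{lem:min}
Let $0<s\leq1$. For all $\gamma\geq0$ in $L^1((1+p^2)dp)$ and all $\alpha$ with $\alpha^2\leq\gamma(1+\gamma)$,
\[
\Fsim_s(\gamma,\alpha)\geq\Fsim_s(\gamma_s,\alpha_s)=f(s)+O\big(b^{5/2}\sqrt\eta\big).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality in $\R^2$,
\[
t\big(\gamma+\tfrac12\big)\geq\sqrt{\omega^2+\lambda^2}\,\sqrt{\tfrac14+\alpha^2}\geq\tfrac12\omega-\lambda\alpha ,
\]
with equality for $(\gamma_s,\alpha_s)$. This proves the inequality, and it shows that
\[
t\gamma_s+\lambda\alpha_s=\frac{\omega-t}2=-\frac{\lambda^2}{4t}-\frac{(t-\omega)^2}{4t}.
\]
By Plancherel's theorem $(2\pi)^{-2}\int\lambda^2/t=s^2\int g\,(Y*g)$. Therefore
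\begin{equation}\label{eq:twoterms}
\Fsim_s(\gamma_s,\alpha_s)=\frac{s^2}2\int gh\,dx-\int\frac{(t-\omega)^2}{4t}\dpp .
\end{equation}
By Lemma \ref{lem:h} and \eqref{eq:moment},
\begin{equation}\label{eq:first}
\frac{s^2}2\int gh\,dx=4\pi s^2b^2\Big(\ln\frac\kappa4+2\Gamma\Big)+O\big(b^{5/2}\sqrt\eta\big).
\end{equation}

In the last term of \eqref{eq:twoterms} we replace $\omega$ by $\omega_0$. We have $m-\lambda\leq\frac s2p^2\int|x|^2g\leq\frac12m\eta p^2$, and hence $\omega-\omega_0\leq\sqrt{m^2-\lambda^2}\leq m\sqrt\eta\,|p|$. Since also $t-\omega_0\leq m^2/t$,
\[
0\leq\frac{(t-\omega_0)^2-(t-\omega)^2}{4t}\leq\frac{(\omega-\omega_0)(t-\omega_0)}{2t}\leq\frac{m^3\sqrt\eta\,|p|}{2(p^2+m)^2}.
\]
The integral of the right side is $O(m^{5/2}\sqrt\eta)=O(b^{5/2}\sqrt\eta)$. Finally, in polar coordinates $dp/(2\pi)^2$ becomes $dt/4\pi$, and the substitution $t=m\cosh u$ gives
\begin{equation}\label{eq:second}
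\int\frac{(t-\omega_0)^2}{4t}\dpp=\frac{m^2}{16\pi}\int_\theta^\infty e^{-2u}\tanh u\,du=4\pi s^2b^2\Big(\ln(1+e^{-2\theta})-\frac12e^{-2\theta}\Big).
\end{equation}
As $\kappa/4=\pi bs\,e^\theta(1+e^{-2\theta})$, the main term of \eqref{eq:first} minus \eqref{eq:second} is exactly $f(s)$.
\end{proof}

\section{The energy expansion -- proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that $F^{\rm can}(0,1)=4\pi b+f(1)+O(b^2\eta+b^3\ln^2b)$ and then identify the constant. Note that $b^{5/2}\sqrt\eta\leq b^2\eta+b^3$. We choose $b_0$ so small that
\begin{equation}\label{eq:fprime}
f'(s)=2sb^2\big(4\pi\ln(bs)+c_\nu+2\pi\big)<0\qquad\text{for }0<s\leq1 .
\end{equation}

\subsection{Lower bound.}
Let $(\gamma,\alpha,s)$ be admissible. In \eqref{eq:identity} we drop the non-negative terms $Q$ and $(\nu-4\pi)b\rho_\gamma^2$. By \eqref{eq:D}, Lemma \ref{lem:min} and \eqref{eq:fprime},
\[
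(1+b\eta)\Fcan\geq\Fcan+D\geq4\pi b+f(s)-Cb^{5/2}\sqrt\eta\geq4\pi b+f(1)-Cb^{5/2}\sqrt\eta .
\]
This also holds for $s=0$, where $\Fsim_0=\Ekin\geq0=f(0)$. The right side is $O(b)$, so dividing by $1+b\eta$ changes it by $O(b^2\eta)$. This proves the lower bound.

\subsection{Upper bound.}
We use the trial state $(\gamma_s,\alpha_s,s)$. Since $\omega\geq\omega_0$,
\begin{equation}\label{eq:depletion}
\rho_{\gamma_s}\leq\int\Big(\frac t{2\omega_0}-\frac12\Big)\dpp=\frac{\kappa-\sqrt{\kappa^2-m^2}}{8\pi}=bs\,e^{-\theta}\leq b .
\end{equation}
After the substitution $p=\sqrt s\,k$ the majorant $t/2\omega_0-\frac12$ does not depend on $s$, so $s\mapsto\rho_{\gamma_s}$ is continuous by dominated convergence. By the intermediate value theorem there is an $s\in[1-b,1]$ with $s+\rho_{\gamma_s}=1$. For this $s$ the triple $(\gamma_s,\alpha_s,s)$ is admissible, and $f(s)=f(1)+O(b^3|\ln b|)$ by \eqref{eq:fprime}.

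To bound $Q$ we write $\alpha_s=-\lambda/2t-\lambda\gamma_s/t$. The inverse Fourier transform of the first term is $-\frac s2Y*g$. That of the second is bounded by $\rho_{\gamma_s}\leq b$, because $|\lambda|\leq t$. Since $4\pi b\leq\kappa\leq Cb$, Lemma \ref{lem:h} gives
\[
|s+\check\alpha_s(x)-sw(x)|\leq s|h(x)|+b\leq C\big(b|\ln b|+b^{3/2}|x|\big).
\]
With $\int V=\nu b$ and $\int|x|^2V\leq b$ we obtain $Q\leq Cb^3\ln^2b$. Now \eqref{eq:identity}, $D\geq0$, \eqref{eq:depletion} and Lemma \ref{lem:min} yield
\[
F^{\rm can}(0,1)\leq4\pi b+f(1)+C\big(b^{5/2}\sqrt\eta+b^3\ln^2b\big),
\]
which is the upper bound.

\subsection{The constant.}
Write $d=8\pi(\cosh u-1)$ with $u\geq0$, so that $\sqrt{d(d+16\pi)}=8\pi\sinh u$. In \eqref{eq:Cnu} the first product becomes $8\pi e^{-u}(\cosh\theta-\cosh u)$, the argument of the last logarithm becomes $8\pi e^u$, and
\[
\frac{d^2}{16\pi}+2\pi+d-\Big(\frac d{16\pi}+\frac12\Big)\sqrt{d(d+16\pi)}=2\pi+4\pi\sinh u\,(\sinh u-\cosh u)=2\pi e^{-2u}.
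\]
Thus
\[
C_\nu(d)=8\pi e^{-u}(\cosh\theta-\cosh u)+4\pi\Big(\ln\pi+2\Gamma+u+\frac12e^{-2u}\Big).
\]
The derivative with respect to $u$ is $8\pi e^{-u}(\cosh u-\cosh\theta)$. The minimum is therefore attained at $u=\theta$, that is, at $d=2\nu-16\pi$, and it equals $c_\nu$. This completes the proof of Theorem \ref{thm:main}. \qed

\appendix
\section{On the range of the potential}\label{app:range}

\subsection{Some condition is necessary.}
Take any $V$ with $\widehat V(0)$ small, and choose $\rho$ so that $b=\widehat V(0)/4\pi$. Then $\nu=4\pi$, and the triple $(0,0,\rho)$ has energy $2\pi\rho^2b$. So even the leading term of \eqref{eq:main} can fail if nothing is assumed about the range.

\subsection{Every $\nu>8\pi$ occurs.}
Fix $\nu>8\pi$ and a smooth radial $v\geq0$ supported in the unit disc, with $\int v=1$. For small $b$ let $V=\nu bv$ and $\rho=a^{-2}e^{-1/b}$. For $r\leq1$,
\[
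0\leq rw_0'(r)=\frac1{4\pi}\int_{|x|<r}Vw_0\leq O(b)\,r^2w_0(1),
\]
where the implicit constants now depend on $v$ and $\nu$. Hence $w_0=(1+O(b))\ln(1/a)$ on the unit disc, and $\int Vw_0=4\pi$ gives $\ln(1/a)=4\pi/(\nu b)+O(1)$. It follows that $\eta=O(\rho)=O(e^{-(1-8\pi/\nu)/b})$, so Theorem \ref{thm:main} applies with an error $O(\rho^2b^3\ln^2b)$.

\subsection{The constants in \eqref{eq:Vexp}.}
These constants must be allowed to depend on $b$, which is why we state the theorem in terms of $\eta$. To see this, keep $V$ fixed and pass to the density at which the small parameter equals $b'=\nu b/8\pi<1$. At that density $\widehat V(0)=8\pi b'$, so the proof of Lemma \ref{lem:scattering} shows that the corresponding value of $\eta$ exceeds $1$. Under \eqref{eq:Vexp} this means
\[
4\Big(|C_1|+\frac\nu{8\pi}|C_2|\Big)>b'e^{1/b'} .
\]
For fixed $\nu>8\pi$, growth of this size is within the range $o(be^{1/b})$ covered by Remark \ref{rem:hyp}.

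\end{document}
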